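\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}%
\par\medskip\par\noindent{\it Claim~\theclaim.~}~\rm}%
{\par\smallskip\par}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}%
{$\,\triangleleft$\par\medskip\par}

\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\diam}{diam}
\newcommand{\WL}[1]{\ensuremath{#1\text{-}\mathrm{WL}}\xspace}
\newcommand{\wl}{\WL 2}
\newcommand{\kwl}{\WL k}
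\newcommand{\cir}{\mathrm{circ}}
\newcommand{\vt}{\mathrm{vt}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}

\title{The Weisfeiler-Leman Dimension of Circulant Graphs
and Recognition of Vertex-Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $n$ and up to a factor of $O(\log^2 n)$, the largest
Weisfeiler-Leman dimension of a circulant graph with $n$ vertices. It is
$2^{\omega_2(n)/2}$, where $\omega_2(n)$ counts the prime factors of $n$, each at
most twice. Over all $n\le N$ the maximum is therefore
$N^{(\frac12\ln2+o(1))/\ln\ln N}$, whereas the published lower bound was of order
$\sqrt{\log N}$. The same bounds hold for telling circulant graphs from all others.
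We also study the orders $n$ for which the $k$-dimensional algorithm (\kwl) tells
vertex-transitive graphs from all others. This is possible only if $n$ has
$O(\log k)$ prime factors. For most $n$ it requires $k$ to be a power of $n$, and for
almost all even $n$ it requires $k=n^{1-o(1)}$.
\end{abstract}

\section{Introduction}\label{s:intro}

The $k$-dimensional Weisfeiler-Leman algorithm (\kwl), which goes back to
\cite{WLe68}, colors the $k$-tuples of vertices of a graph in an
isomorphism-invariant way. The \emph{WL dimension} of a graph $G$ is the least $k$
for which this coloring separates $G$ from every non-isomorphic graph.
Cai, F\"urer, and Immerman \cite{CaiFI92} proved that the dimension can be linear in
the number of vertices. On many natural classes it is bounded, for example,
on every class with an excluded minor \cite{Grohe12}.

Fuhlbr\"uck, K\"obler, Ponomarenko, and Verbitsky \cite{FKPV} asked what the
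algorithm can say about the symmetry of a single graph. They showed that a fixed
dimension suffices to recognize vertex-transitivity if the number $n$ of vertices
is prime, and that dimension of order at least $\sqrt n$ is needed if $16$ divides $n$.
Among the problems they raised are the following two. Can circulant graphs, that is,
Cayley graphs of cyclic groups, be recognized by \kwl? For which $n$ can
vertex-transitivity be recognized? We solve the first problem in a sharp quantitative
form, and the second for almost all~$n$.

\paragraph{Circulant graphs.}
Let $\cir(n)$ be the largest WL dimension of a circulant graph with $n$ vertices.
Circulant graphs can be recognized and tested for isomorphism in polynomial time
\cite{EvdokimovP04,Muzychuk04}, and the known bounds on their dimension are small.
Ponomarenko \cite{Ponomarenko22} proved that $\cir(n)\le3$ if $n$ is a prime power.
Wu and Ponomarenko \cite{WuP24} proved that dimension $\Omega(n)+3$ is enough to separate
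any two non-isomorphic graphs that are \emph{both} circulant, where $\Omega(n)$ is the
number of prime factors of $n$ counted with multiplicity. Wu, Ren, and Ponomarenko
\cite{WuRP25} showed that $\cir(n)$ is unbounded, being at least $c\sqrt{\log n}$
for infinitely many~$n$.

It turns out that $\cir(n)$ can be much larger than any power of $\log n$.
Let $\omega_2(n)$ be the number of prime factors of $n$, where a prime is counted twice
if its square divides $n$. Theorems \ref{thm:upper} and \ref{thm:lower} say that,
for absolute constants $c,C>0$ and \emph{every} $n\ge2$,
\begin{equation}\label{eq:main}
\frac{c}{\omega_2(n)}\,2^{\omega_2(n)/2}\ \le\ \cir(n)\ \le\ C\,\Omega(n)\,2^{\omega_2(n)/2}.
\end{equation}
Consequently,
$$
\max_{n\le N}\cir(n)=N^{(\frac12\ln 2+o(1))/\ln\ln N}.
$$
The lower bound is witnessed by a circulant graph and a graph that is not even
vertex-transitive. Thus, \eqref{eq:main} also gives the dimension needed to
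recognize circulant graphs, and no polylogarithmic dimension is enough for this.

Both bounds concern the same system of linear equations. A circulant graph
contains many local copies of cyclic groups, and each copy can be rescaled by a
multiplier. The edges impose linear relations on these multipliers. Systems of
this kind were introduced by Evdokimov and Ponomarenko \cite{EvdokimovP16} in their
study of schurity, and the lower bound in \cite{WuRP25} also rests on adapting the
Cai-F\"urer-Immerman (CFI) construction to cyclic groups. What is new here is that the
multiplier belonging to a single prime is allowed to vary from one copy to another.
In this way $2r$ primes encode the CFI equations of the $r$-dimensional hypercube,
which has $2^r$ vertices. For the upper bound we show that nothing worse can happen.
M\"obius inversion over the divisors of $n$, in the manner of the Efron-Stein
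decomposition \cite{EfronS81}, splits the system into parts that can be tested on
cubes, and these cubes have dimension at most about $\omega_2(n)/2$. From the theory of
Schur rings we use two published results, stated in Section~\ref{ss:srings}.

\paragraph{Vertex-transitivity.}
Let $\vt(n)$ be the least $k$ such that \kwl distinguishes every vertex-transitive
graph with $n$ vertices from every graph that is not vertex-transitive.
The gadgets in \cite{FKPV} need a power of 2 to divide $n$. Ours can be built from
arbitrary factors, and we obtain
$$
\vt(n)\ge c\,(5/4)^{\Omega(n)}\quad\text{for every }n
$$
(Theorem \ref{thm:lower}). Hence the orders up to $x$ on which a fixed dimension
succeeds outnumber the primes by at most a power of $\log\log x$.
Conversely, \eqref{eq:main} extends the positive result of \cite{FKPV} to every $n$
that has boundedly many prime factors and admits no vertex-transitive graphs
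other than circulants.

For a typical $n$ the failure is much stronger. Theorem \ref{thm:vt} shows that
$\vt(n)\ge n^\delta$ outside a set whose upper density tends to $0$ with $\delta$,
and that $\vt(n)=n^{1-o(1)}$ for almost all even $n$. The last exponent is optimal
because $\vt(n)\le n$. The obstacle for odd $n$ is that a variable of our
system cannot occur in just two equations, as it does in the CFI construction.
We overcome it with an identity in a group algebra of characteristic~2.

\section{Notation and definitions}\label{s:notation}

Graphs are finite, undirected, and uncolored. We write $v(G)$ for the number of
vertices of $G$ and $\diam(G)$ for its diameter. The exponent of a prime $p$ in $n$
is denoted by $e_p(n)$. Thus,
$$
\Omega(n)=\sum_p e_p(n),\qquad \omega_2(n)=\sum_p\min(e_p(n),2).
$$
The letter $\Omega$ is never used for asymptotic lower bounds.

\paragraph{Cyclic groups.}
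Cyclic groups are written additively. The automorphism group of a cyclic group $S$
is denoted by $S^\times$. It is abelian, and its elements, called \emph{units}, are the
multiplications by integers coprime to $|S|$. A unit of $S$ induces a unit on every
subgroup and every quotient of $S$, and we denote the induced unit by the same letter.
The lattice of subgroups of a cyclic group is distributive.

\paragraph{The Weisfeiler-Leman algorithm.}
We use the algorithm through two standard descriptions. Let $C^k$ be first-order
logic with counting quantifiers and $k$ variables. The \emph{bijective $k$-pebble game}
is played on two structures of equal size with $k$ pairs of pebbles.
In each round Spoiler lifts a pair, Duplicator names a bijection $f$ between the
structures, and Spoiler puts the pair on $u$ and $f(u)$ for some $u$.
Duplicator wins if the pebbled elements always define a partial isomorphism.

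\begin{proposition}[\cite{CaiFI92,Hella96}]\label{prop:logic}
The following are equivalent: \kwl does not distinguish $G$ and $H$;
the graphs $G$ and $H$ satisfy the same sentences of $C^{k+1}$;
Duplicator wins the bijective $(k+1)$-pebble game on $G$ and $H$.
\end{proposition}

The color classes produced by \wl, on a graph or on any structure with
relations of arity at most 2, are definable in $C^3$.
If $G$ and $H$ satisfy the same sentences of $C^k$, then every tuple of at most $k$
vertices of $H$ has a \emph{counterpart} in $G$, that is, a tuple satisfying the same
formulas of $C^k$. If a tuple is extended to a longer one of length at most $k$,
then its counterpart can be extended accordingly.

\section{An upper bound for circulant graphs}\label{s:upper}

\begin{theorem}\label{thm:upper}
Every circulant graph with $n\ge2$ vertices has WL dimension at most
$4\,\Omega(n)\,2^{\omega_2(n)/2}+O(1)$.
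\end{theorem}

The proof is in Subsection \ref{ss:proof-upper}. We first collect what we need
about the output of \wl on a circulant graph.

\subsection{Schur rings over cyclic groups}\label{ss:srings}

For details we refer to \cite{CP2019}. Let $Z$ be a cyclic group.
On a Cayley graph of $Z$, the \wl color of a pair $(x,y)$ depends only on $y-x$.
This gives a partition of $Z$ into \emph{basic sets}, which is a \emph{Schur ring}
(S-ring) $\cA$ over $Z$. The relations $\{(x,y):y-x\in X\}$, for basic sets $X$,
form the \emph{scheme} of $\cA$.

An \emph{$\cA$-subgroup} is a subgroup that is a union of basic sets. Sums and
intersections of $\cA$-subgroups are $\cA$-subgroups. If $W\le U$ are $\cA$-subgroups,
then the images in $U/W$ of the basic sets contained in $U$ form an S-ring $\cA_{U/W}$.
An S-ring is \emph{cyclotomic} if its basic sets are the orbits of a group of units.
It is \emph{normal} if the translations form a normal subgroup of the automorphism
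group of its scheme.

The first result we quote is the structure theorem of Leung and Man \cite{LeungM96},
in the form given by Evdokimov and Ponomarenko.

\begin{proposition}[{see \cite[Sections 5 and 6]{EvdokimovP03}}]\label{prop:LM}
Every S-ring $\cA$ over a cyclic group $Z$ satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item There are $\cA$-subgroups $0<L\le U'<Z$ such that every basic set outside $U'$
is a union of cosets of $L$.
\item $Z=Z_0\oplus Z_1\oplus\dots\oplus Z_t$ for $\cA$-subgroups $Z_i$, and the basic sets
are the sums $X_0+\dots+X_t$ of basic sets $X_i\subseteq Z_i$. The S-ring $\cA_{Z_0}$ is
normal, and $Z_i\setminus\{0\}$ is a basic set for each $i\ge1$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{see \cite[Theorem 6.1]{EvdokimovP03}}]\label{prop:normal}
A normal S-ring over a cyclic group $S$ is cyclotomic. Moreover, the one-point
extension of its scheme has a regular point. That is, if $0$ is individualized and \wl is
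run on the scheme, then there is $g\in S$ such that the pairs $(g,s)$, $s\in S$,
receive pairwise different colors.
\end{proposition}

Let $\cL$ be the lattice of $\cA$-subgroups. For $U\in\cL$, let $U^\circ$ consist of the
elements of $U$ that lie in no smaller member of $\cL$. The sets $U^\circ$ partition $Z$,
and each of them is a union of basic sets.

\begin{lemma}\label{lem:basic}
For every $U\in\cL$ there is $W(U)\in\cL$, $W(U)\le U$, such that $\cA_{U/W(U)}$ is normal
and two elements of $U^\circ$ lie in the same basic set exactly when their images in
$U/W(U)$ do.
\end{lemma}

\begin{proof}
We use induction on $|U|$, for all S-rings at once, and may assume that $U=Z$.
In Case (i) of Proposition \ref{prop:LM}, the set $Z^\circ$ is disjoint from $U'$.
Hence two of its elements lie in the same basic set exactly when their images in $Z/L$ do.
These images belong to $(Z/L)^\circ$, and the induction hypothesis applies to $\cA_{Z/L}$.
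In Case (ii), an element of $Z^\circ$ has a nonzero component in each $Z_i$ with $i\ge1$.
Its basic set is therefore determined by its component in $Z_0$, and we take
$W(Z)=Z_1+\dots+Z_t$.
\end{proof}

Let $K_U\le(U/W(U))^\times$ be the group whose orbits are the basic sets of $\cA_{U/W(U)}$.
Units preserve all subgroups, so every subgroup between $W(U)$ and $U$ belongs to $\cL$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{ss:proof-upper}

Let $G$ be a Cayley graph of $Z=\bZ_n$, and let $\cA$ be its S-ring. Let $H$ be a graph on a
vertex set $V$ that satisfies the same sentences of $C^k$ as $G$, where
\begin{equation}\label{eq:k}
k\ge4\,\Omega(n)\,2^{\omega_2(n)/2}+k_0
\end{equation}
and $k_0$ is a sufficiently large absolute constant. We have to show that $H\cong G$.

Several relations on $G$ will be defined by formulas with at most $k_0$ variables
(the length of the formulas does not matter). The same formulas define relations on $H$,
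for which we use the same names. A statement about these relations that takes at most
$k_0$ variables is true in $H$ as soon as it is true in $G$. We call this \emph{transfer}.

In particular, every pair of vertices of $H$ has a \emph{color}, which is a basic set of
$\cA$, and adjacency depends on the color in the same way as in $G$.
For $U\in\cL$, write $u\sim_Uv$ if the color of $(u,v)$ is contained in $U$. By transfer,
$\sim_U$ is an equivalence relation with classes of size $|U|$. The relation
$\sim_{U\cap U'}$ is the intersection of $\sim_U$ and $\sim_{U'}$, and $\sim_{U+U'}$ is their
composition.

\paragraph{Layers.}
Fix a maximal chain $Z=L_0>L_1>\dots>L_h=0$ in $\cL$. Note that $h\le\Omega(n)$.
By distributivity, for each $i\ge1$ there is a largest $M_i\in\cL$ with
$M_i\cap L_{i-1}=L_i$. Let $M_i^+=M_i+L_{i-1}$. If $U\in\cL$ contains $L_i$, then
$U\cap L_{i-1}$ is either $L_{i-1}$ or $L_i$. Therefore,
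\begin{equation}\label{eq:dichotomy}
\text{either }\ U\ge L_{i-1},\quad\text{or }\ U\le M_i\ \text{ and }\ U=(U+L_{i-1})\cap M_i.
\end{equation}
In particular, every member of $\cL$ that properly contains $M_i$ contains $M_i^+$.

Call $i$ \emph{active} if there is $U\in\cL$ with $W(U)\le M_i$ and $U\not\le M_i$.
For any such $U$, all subgroups between $M_i$ and $U+M_i$ belong to $\cL$. Hence
$M_i^+/M_i$ is the only minimal subgroup of $(U+M_i)/M_i$. It follows that
$\pi_i=|M_i^+/M_i|$ is a prime and that the order of $(U+M_i)/M_i$ is a power of $\pi_i$.
The $\pi_i$-subgroups of the cyclic group $Z/M_i$ form a chain. Thus, for each active $i$
we can fix $U_i\in\cL$ with $W(U_i)\le M_i$ such that the group
$$
A_i=U_i+M_i
$$
contains every $U\in\cL$ with $W(U)\le M_i$. Let $I(U)$ be the set of active $i$ with
$W(U)\le M_i$. For $i\in I(U)$, the group $(U+M_i)/M_i$ is both a quotient of $U/W(U)$
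and a subgroup of $A_i/M_i$.

\paragraph{Definable differences.}
Let $M\le A$ be in $\cL$, and let $D$ be a class of $\sim_A$. A \emph{difference function}
on $D$ with values in $A/M$ is a map $\eta:D\times D\to A/M$ such that
$\eta(u,v)+\eta(v,w)=\eta(u,w)$, and $\eta(u,v)=0$ exactly when $u\sim_Mv$.
Its multiple by a unit is again a difference function.

Let $U\in\cL$ and $W=W(U)$, and fix $g\in U/W$ as in Proposition \ref{prop:normal}.
An element of $K_U$ fixing $g$ is the identity, because it preserves the colors of
all pairs $(g,s)$. Call $a=(x,y)$ a \emph{$U$-pair} if its color is contained in $U$ and
has image $K_Ug$ in $U/W$. A $U$-pair $a=(x,y)$ of $G$ determines a unique
$\kappa_a\in K_U$ with $y-x+W=\kappa_ag$.

For $s\in U/W$, take a $C^3$ formula that defines the color of $(g,s)$ in the scheme
of $\cA_{U/W}$ with $0$ individualized. We interpret it in $G$, with a parameter $x$, as
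follows. The variables range over the $\sim_U$-class of $x$, equality is read as $\sim_W$,
the counting thresholds are multiplied by $|W|$, and $x$ takes the place of $0$.
This gives a formula $\theta_s(x,y,z)$ with a bounded number of variables.
Multiplication by $\kappa_a$ is an automorphism of the scheme. Hence, for a
$U$-pair $a=(x,y)$ of $G$ and $z\sim_Ux$, the formula $\theta_s(x,y,z)$ holds exactly when
$z-x+W=\kappa_as$.

Define $\delta^a(z,z')=s'-s$, where $\theta_s(x,y,z)$ and $\theta_{s'}(x,y,z')$ hold.
If $i$ is active and $b=(x,y)$ is a $U_i$-pair, define $\eta^b$ on the $\sim_{A_i}$-class
of $x$ by $\eta^b(z,z')=\delta^b(w,w')+M_i$, where $w$ and $w'$ are in the
$\sim_{U_i}$-class of $x$ and satisfy $w\sim_{M_i}z$ and $w'\sim_{M_i}z'$. In $G$ we have
$$
\delta^a(z,z')=\kappa_a^{-1}(z'-z+W(U)),\qquad \eta^b(z,z')=\kappa_b^{-1}(z'-z+M_i).
$$
By transfer, these functions are well defined in $H$ and have the following properties.
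\begin{enumerate}[(D1)]
\item Every $\sim_U$-class contains a $U$-pair $a$. The function $\delta^a$ is a difference
function on this class with values in $U/W(U)$, and $\delta^a(u,v)$ lies in the image
of the color of $(u,v)$.
\item For active $i$, every $\sim_{A_i}$-class contains a $U_i$-pair $b$. The function
$\eta^b$ is a difference function on this class with values in $A_i/M_i$.
\item Let $i\in I(U)$. Suppose that the $\sim_U$-class $C$ of a $U$-pair $a$ is contained in
the $\sim_{A_i}$-class of a $U_i$-pair $b$. Then there is a unique unit $\tau_{U,i}(a,b)$ of
$(U+M_i)/M_i$ such that $\delta^a\equiv\tau_{U,i}(a,b)\,\eta^b\pmod{M_i}$ on $C\times C$.
\end{enumerate}
The value of $\tau_{U,i}(a,b)$ is definable with at most $k_0$ variables, and in $G$ it
equals $\kappa_a^{-1}\kappa_b$.

\paragraph{Assembling a bijection.}
We next show that difference functions which agree with each other come from a
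single identification of $V$ with $Z$.

\begin{lemma}\label{lem:assemble}\hfill
\begin{enumerate}[\bf 1.]
\item There is a bijection $\phi:V\to Z$ such that, for all $U\in\cL$, we have $u\sim_Uv$
exactly when $\phi(v)-\phi(u)\in U$.
\item Suppose that, for each $U\in\cL$, every $\sim_U$-class carries a difference function
$\delta_U$ with values in $U/W(U)$ and, for each active $i$, every $\sim_{A_i}$-class carries a
difference function $\eta_i$ with values in $A_i/M_i$. Suppose also that
\begin{equation}\label{eq:compatible}
\delta_U(u,v)\equiv\eta_i(u,v)\pmod{M_i}\quad\text{whenever $i\in I(U)$ and $u\sim_Uv$.}
\end{equation}
Then $\phi$ can be chosen so that $\phi(v)-\phi(u)+W(U)=\delta_U(u,v)$ whenever $u\sim_Uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with Part 2. For $i=0,\dots,h$ we construct $\phi_i:V\to Z/L_i$ such that
\begin{enumerate}[(a)]
\item if $U\in\cL$ contains $L_i$, then $u\sim_Uv$ exactly when
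$\phi_i(u)\equiv\phi_i(v)\pmod U$;
\item if $U\in\cL$ and $u\sim_Uv$, then
$\phi_i(v)-\phi_i(u)\equiv\delta_U(u,v)\pmod{W(U)+L_i}$.
\end{enumerate}
The map $\phi_0$ is trivial, and $\phi_h$ is injective by (a), so it is the required
bijection. Suppose that $\phi_{i-1}$ is given, and write $M=M_i$ and $M^+=M_i^+$.

\begin{claim}\label{cl:psi}
There is $\psi:V\to Z/M$ such that $\psi\equiv\phi_{i-1}\pmod{M^+}$, the fibers of $\psi$ are
the $\sim_M$-classes, and $\psi(v)-\psi(u)\equiv\delta_U(u,v)\pmod M$ whenever $W(U)\le M$
and $u\sim_Uv$.
\end{claim}

\begin{subproof}
By (a), the map $\phi_{i-1}$ assigns distinct cosets of $M^+$ to distinct
$\sim_{M^+}$-classes. Suppose that $i$ is not active. We match the $\sim_M$-classes inside each
$\sim_{M^+}$-class with the cosets of $M$ inside the assigned coset, in an arbitrary way.
This defines $\psi$. The last condition holds because $W(U)\le M$ now implies $U\le M$.

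Suppose that $i$ is active, so that $A_i\ge M^+$. Given $u\sim_{A_i}v$, choose $w$ with
$u\sim_{U_i}w\sim_Mv$. Modulo $M^+$, which contains $W(U_i)+L_{i-1}$, we get from
\eqref{eq:compatible}, (b), and (a) that
$$
\eta_i(u,v)=\eta_i(u,w)\equiv\delta_{U_i}(u,w)\equiv\phi_{i-1}(w)-\phi_{i-1}(u)
\equiv\phi_{i-1}(v)-\phi_{i-1}(u).
$$
In each $\sim_{A_i}$-class pick a vertex $u$, choose $\psi(u)$ congruent to $\phi_{i-1}(u)$ modulo
$M^+$, and put $\psi(v)=\psi(u)+\eta_i(u,v)$ for the other vertices of the class.
The first condition follows from the displayed congruence, and the last from
\eqref{eq:compatible}. If $\psi(v)=\psi(v')$, then $v\sim_{M^+}v'$. Hence $\eta_i(v,v')$ is
defined and is zero, that is, $v\sim_Mv'$. The converse is clear.
\end{subproof}

The cosets $\phi_{i-1}(v)$ and $\psi(v)$ agree modulo $M^+=L_{i-1}+M$. Thus, they intersect
in a coset of $L_{i-1}\cap M=L_i$, which we take for $\phi_i(v)$.

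We check (a) using \eqref{eq:dichotomy}. If $U\ge L_{i-1}$, then (a) is inherited from
$\phi_{i-1}$. Otherwise $\sim_U$ is the intersection of $\sim_{U+L_{i-1}}$ and $\sim_M$. The first of
these relations is described by $\phi_{i-1}$, and the second by $\psi$. For (b), apply
\eqref{eq:dichotomy} to $W=W(U)+L_i$. If $W\ge L_{i-1}$, then (b) is inherited.
Otherwise $W\le M$ and $W=(W+L_{i-1})\cap M$. The required congruence holds modulo
$W+L_{i-1}$ by induction, and modulo $M$ by Claim~\ref{cl:psi}.

For Part 1 we run the same induction without (b), using the arbitrary matching
at every step.
\end{proof}

\paragraph{A linear system for the units.}
In $H$, fix a $U$-pair $a_C$ in each $\sim_U$-class $C$, for every $U\in\cL$. Fix also a
$U_i$-pair $b_D$ in each $\sim_{A_i}$-class $D$, for every active $i$. (Classes of different
relations are treated as different objects.) We look for units
$\kappa(C)\in K_U$ and $\eps_i(D)\in E_i:=(A_i/M_i)^\times$ such that the functions
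\begin{equation}\label{eq:rescale}
\delta_U=\kappa(C)\,\delta^{a_C},\qquad \eta_i=\eps_i(D)\,\eta^{b_D}
\end{equation}
satisfy \eqref{eq:compatible}. By (D3), it is enough that
\begin{equation}\label{eq:units}
\kappa(C)\,\tau_{U,i}(a_C,b_D)=\eps_i(D)\quad\text{in }\big((U+M_i)/M_i\big)^\times
\end{equation}
whenever $i\in I(U)$ and $C\subseteq D$.

We eliminate the unknowns $\kappa(C)$. Let $T_U$ be the quotient of
$\prod_{i\in I(U)}((U+M_i)/M_i)^\times$ by the diagonal image of $K_U$, and let
$T=\prod_{U\in\cL}T_U$. Passing to induced units gives a homomorphism
$\Lambda:\prod_iE_i\to T$, where $i$ runs over the active indices. For $v\in V$, let
$\tau(v)\in T$ have the $U$-component represented by $(\tau_{U,i}(a_C,b_D))_{i\in I(U)}$, where $C$ and
$D$ are the respective classes of $v$. Call a map $\eps=(\eps_i):V\to\prod_iE_i$
\emph{admissible} if each $\eps_i$ is constant on the $\sim_{A_i}$-classes. If an admissible
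$\eps$ satisfies
\begin{equation}\label{eq:system}
\Lambda(\eps(v))=\tau(v)
\end{equation}
for all $v\in V$, then for each $C$ there is $\kappa(C)\in K_U$ fulfilling \eqref{eq:units} for
all $i\in I(U)$ at once.

\begin{lemma}\label{lem:local}
If $Q\subseteq V$ has at most $2^{\omega_2(n)/2+1}$ vertices, then some admissible $\eps$
satisfies \eqref{eq:system} for all $v\in Q$.
\end{lemma}

\begin{proof}
List the pairs $b_D$ for all active $i$ and all $\sim_{A_i}$-classes $D$ that meet $Q$.
This is a tuple of at most $2h|Q|\le k-k_0$ vertices, by \eqref{eq:k}. Take a counterpart of
it in $G$, and let $b'_D$ correspond to $b_D$. Put $\eps_i(D)=\kappa_{b'_D}$ for these classes,
and $\eps_i(D)=1$ for the others.

Let $v\in Q$ and $U\in\cL$, and let $C$ be the $\sim_U$-class of $v$. Extend the tuple by $a_C$,
and extend its counterpart accordingly by a pair $a'$. For every $i\in I(U)$ and the
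$\sim_{A_i}$-class $D$ of $v$, we get
$$
\tau_{U,i}(a_C,b_D)=\tau_{U,i}(a',b'_D)=\kappa_{a'}^{-1}\,\eps_i(D).
$$
Since $\kappa_{a'}\in K_U$ does not depend on $i$, this is the $U$-component of \eqref{eq:system}.
\end{proof}

\paragraph{From local to global solutions.}
For active $i$ let $m_i=n/|A_i|$. The next lemma is the source of the exponent
$\omega_2(n)/2$.

\begin{lemma}\label{lem:half}
Let $d$ divide $n$. There is a set $P$ of at most $\max(1,\omega_2(n)/2)$ primes such that, for
every active $i$ with $d\nmid m_i$, some $p\in P$ satisfies $e_p(m_i)<e_p(d)$.
\end{lemma}

\begin{proof}
Take an inclusion-minimal set $P$ with the last property, and assume that $|P|\ge2$.
By minimality, for each $p\in P$ there is an active index $i(p)$ with
\begin{equation}\label{eq:private}
e_p(m_{i(p)})<e_p(d)\quad\text{and}\quad e_{p'}(m_{i(p)})\ge e_{p'}(d)\ge1
\ \text{ for all }p'\in P\setminus\{p\}.
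\end{equation}
Hence the groups $A_{i(p)}$, $p\in P$, are pairwise incomparable. For active $i$ and $j$,
the inclusion $M_i\le M_j$ implies $A_i\le A_j$. Thus, the groups $M_{i(p)}$ are pairwise
incomparable as well.

Let $i$ and $j$ be two different indices of the form $i(p)$. The group $M_i+M_j$ properly
contains $M_j$ and, hence, contains $M_j^+$. Its order is the least common multiple of
$|M_i|$ and $|M_j|$. Therefore $e_{\pi_j}(|M_i|)>e_{\pi_j}(|M_j|)$, and in the same way
$e_{\pi_i}(|M_j|)>e_{\pi_i}(|M_i|)$. This shows that $\pi_i\ne\pi_j$ and that $\pi_j$ divides $|A_i|$.
Of course, $\pi_i$ divides $|A_i|$ too.

Thus, the set $\Pi=\{\pi_{i(p)}:p\in P\}$ consists of $|P|$ primes, and each of them divides
every $|A_{i(p)}|$. Let $\pi\in P\cap\Pi$, and choose $p\in P\setminus\{\pi\}$. By
\eqref{eq:private}, $\pi$ divides $m_{i(p)}$. Hence $\pi^2$ divides $m_{i(p)}|A_{i(p)}|=n$.
We conclude that $\omega_2(n)\ge|P|+|\Pi|=2|P|$.
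\end{proof}

\begin{lemma}\label{lem:global}
Some admissible $\eps$ satisfies \eqref{eq:system} for all $v\in V$.
\end{lemma}

\begin{proof}
We write the abelian groups $E_i$ and $T$ additively, and identify $V$ with $\bZ_n$ by Part 1 of
Lemma \ref{lem:assemble}. Now $\eps$ is admissible exactly when each $\eps_i(x)$ depends only on
$x\bmod m_i$.

Represent $x\in\bZ_n$ by its least nonnegative residues modulo the prime powers $p^{e_p(n)}$.
For $0\le j\le e_p(n)$, let $\rho_{p,j}(x)$ be obtained by replacing the residue belonging to $p$
with its remainder modulo $p^j$. For a function $f$ from $\bZ_n$ to an abelian group, put
$$
\Delta_{p,0}f=f\circ\rho_{p,0},\qquad
\Delta_{p,j}f=f\circ\rho_{p,j}-f\circ\rho_{p,j-1}\quad(j\ge1).
$$
Operators belonging to different primes commute, and $\sum_j\Delta_{p,j}$ is the identity.
For a divisor $d$ of $n$, let $\Delta_d=\prod_{p\mid n}\Delta_{p,e_p(d)}$. Then
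$\sum_{d\mid n}\Delta_d$ is the identity, and $(\Delta_df)(x)$ depends only on $x\bmod d$.
Let $E^{(d)}$ be the subgroup of $\prod_iE_i$ formed by the elements whose $i$-th component is
zero whenever $d\nmid m_i$.

\begin{claim}\label{cl:image}
$(\Delta_d\tau)(x)\in\Lambda(E^{(d)})$ for all $x\in\bZ_n$.
\end{claim}

\begin{subproof}
Take $P$ from Lemma \ref{lem:half}, and let $\Delta'=\prod_{p\in P}\Delta_{p,e_p(d)}$.
For $y\in\bZ_n$, the value $(\Delta'\tau)(y)$ is a signed sum of the values of $\tau$ on a set
$Q$ of at most $2^{|P|}$ points. By Lemma \ref{lem:local}, there is an admissible $\eps$
satisfying \eqref{eq:system} on $Q$. Then $(\Delta'\tau)(y)=\Lambda((\Delta'\eps)(y))$.

If $d\nmid m_i$, there is $p\in P$ such that $j=e_p(d)$ exceeds $e_p(m_i)$. In this case
$\rho_{p,j}(x)\equiv\rho_{p,j-1}(x)\pmod{m_i}$ for all $x$. Hence $\Delta_{p,j}\eps_i=0$, and so
$\Delta'\eps_i=0$. This proves that $(\Delta'\tau)(y)\in\Lambda(E^{(d)})$ for every $y$.
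It remains to note that $(\Delta_d\tau)(x)$ is a signed sum of values of $\Delta'\tau$.
\end{subproof}

Choose $\eps^{(d)}(x)\in E^{(d)}$, depending only on $x\bmod d$, such that
$\Lambda(\eps^{(d)}(x))=(\Delta_d\tau)(x)$. The $i$-th component of $\eps^{(d)}$ is zero unless $d$
divides $m_i$, so $\eps^{(d)}$ is admissible. The sum $\eps=\sum_{d\mid n}\eps^{(d)}$ is admissible and
satisfies \eqref{eq:system} everywhere.
\end{proof}

By Lemma \ref{lem:global}, we can choose the functions \eqref{eq:rescale} so that
\eqref{eq:compatible} holds. Let $\phi$ be the bijection given by Part 2 of Lemma
\ref{lem:assemble}. Consider a pair $(u,v)$ of vertices of $H$ with color $X\subseteq U^\circ$.
Since $\phi$ respects the relations $\sim_{U'}$ for all $U'\in\cL$, we have
$\phi(v)-\phi(u)\in U^\circ$. The image of this element in $U/W(U)$ is
$\kappa(C)\,\delta^{a_C}(u,v)$. By (D1), it lies in the image of $X$, which is an orbit of $K_U$.
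Lemma \ref{lem:basic} now gives $\phi(v)-\phi(u)\in X$. Thus, $\phi$ preserves all colors and is
an isomorphism from $H$ to $G$. By Proposition \ref{prop:logic}, this proves
Theorem~\ref{thm:upper}.

\section{A lower bound for the WL dimension}\label{s:lower}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following is true for every $n\ge2$.
\begin{enumerate}[\bf 1.]
\item If $1\le k\le c\,2^{\omega_2(n)/2}/\omega_2(n)$, then \kwl fails to distinguish some
circulant graph with $n$ vertices from a graph that is not vertex-transitive.
\item If $1\le k\le c\,(5/4)^{\Omega(n)}$, then \kwl fails to distinguish some
vertex-transitive graph with $n$ vertices from a graph that is not vertex-transitive.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:upper} and Part 1 together give \eqref{eq:main}.

\begin{corollary}\label{cor:max}\hfill
\begin{enumerate}[\bf 1.]
\item $\max_{n\le N}\cir(n)=N^{(\frac12\ln2+o(1))/\ln\ln N}$.
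\item For fixed $k\ge2$, the number of $n\le x$ with $\vt(n)\le k$ is at most
$\frac{x}{\log x}(\log\log x)^{O(\log k)}$ when $x$ is large.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $n\ge(\lfloor\omega_2(n)/2\rfloor!)^2$, so $\omega_2(n)\le(1+o(1))\ln N/\ln\ln N$ for $n\le N$.
The largest product of initial primes not exceeding $N$ attains this bound. Since
$\Omega(n)\le\log_2N$, Part 1 follows from \eqref{eq:main}. If $\vt(n)\le k$, then
$\Omega(n)=O(\log k)$ by Theorem \ref{thm:lower}. By Landau's theorem (see \cite{Tenenbaum}),
for fixed $K$ there are $O(x(\log\log x)^{K-1}/\log x)$ integers $n\le x$ with $\Omega(n)\le K$.
\end{proof}

\begin{remark}\label{rem:cayley}
An integer $n$ is a \emph{Cayley number} if all vertex-transitive graphs with $n$ vertices are
Cayley graphs. Suppose that $n$ is a Cayley number and that every group of order $n$ is
cyclic. Then $\vt(n)\le\cir(n)$, and both bounds in \eqref{eq:main} hold for $\vt(n)$.
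In particular, one fixed dimension recognizes vertex-transitivity for all such $n$ with a
bounded number of prime factors. By the classification in \cite{McKayP96}, this covers the
products $pq$ of primes $q<p$ with $q\nmid p-1$, apart from a few sparse families.
For Cayley numbers with arbitrarily many prime factors, see \cite{DobsonS17}.
\end{remark}

Subsection \ref{ss:construction} describes a general construction, which we use in
Subsection \ref{ss:proof-lower} and again in Section~\ref{s:vt}.

\subsection{Twisted products of cycles}\label{ss:construction}

Let $r\ge2$ be even. Let $\Gamma$ be a finite group with nontrivial subgroups
$\Gamma_1,\dots,\Gamma_r$, not necessarily distinct. An \emph{$i$-line} is a left coset
$b\Gamma_i$. Lines with different indices $i$ are regarded as different, so every $b\in\Gamma$ lies
on exactly $r$ lines. A \emph{signing} is a function $\eps$ from the lines to $\bF_2$. We put
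$$
\partial\eps(b)=\sum_{i=1}^r\eps(b\Gamma_i),
$$
and call a function $\tau:\Gamma\to\bF_2$ \emph{trivial} if $\tau=\partial\eps$ for some $\eps$.

Let $q_1,\dots,q_r\ge3$ be integers, and let $Y=\bZ_{q_1}\times\dots\times\bZ_{q_r}$.
Given $\tau:\Gamma\to\bF_2$, we define a structure $\fA_\tau$ on the set $\Gamma\times Y$ with
binary relations $R_1,\dots,R_{r+2}$. Distinct elements $(b,y)$ and $(b',y')$ are in relation
\begin{itemize}
\item $R_i$, for $i\le r$, if $b\Gamma_i=b'\Gamma_i$ and $y_i=y'_i$;
\item $R_{r+1}$ if $b=b'$;
\item $R_{r+2}$ if $b=b'$ and $y'_i-y_i=(-1)^{\sigma_i}$ for all $i$, where
$\sigma_1,\dots,\sigma_r\in\bF_2$ have sum $\tau(b)$.
\end{itemize}
All these relations are symmetric, the last one because $r$ is even. We call $\{b\}\times Y$
the \emph{fiber} over $b$. Informally, each $i$-line carries its own cycle of length $q_i$,
and the fiber over $b$ ties together the orientations of the $r$ cycles on the lines through $b$.
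The group $\Gamma\times Y$ acts regularly on $\fA_0$ by left translations, which are automorphisms.

\begin{lemma}\label{lem:noniso}
If $\fA_0\cong\fA_\tau$, then $\tau$ is trivial.
\end{lemma}

\begin{proof}
An isomorphism $f$ preserves $R_{r+1}$, so it induces a permutation $\gamma$ of $\Gamma$.
Two fibers lie over a common $i$-line exactly when $R_i$ joins them. Hence $\gamma$ permutes
the $i$-lines. Together with equality, $R_i$ is an equivalence relation, and its classes over an
$i$-line $L$ are labeled by the value $y_i\in\bZ_{q_i}$. Therefore, $f$ induces a bijection
$f_L$ from the labels over $L$ to the labels over $\gamma(L)$.

In either structure, two classes over $L$ are joined by $R_{r+2}$ exactly when their labels
differ by $\pm1$, because the parity condition can be met using another coordinate.
Thus, $f_L$ is an automorphism of a cycle, that is, $f_L(t)=(-1)^{\eps(L)}t+t_L$ for some
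$\eps(L)\in\bF_2$ and $t_L\in\bZ_{q_i}$. Since $f$ preserves $R_{r+2}$, we obtain
$\tau(\gamma(b))=\partial\eps(b)$ for all $b$. Hence $\tau=\partial\eps'$ for the signing defined by
$\eps'(\gamma(L))=\eps(L)$.
\end{proof}

As in \cite{CaiFI92}, Duplicator will keep moving the twist away from the pebbles
(see also \cite{AtseriasBD09}). In our setting the twist need not sit at a single point.

\begin{definition}\label{def:arena}
An \emph{arena of load $\mu$} for $\tau$ is a connected vertex-transitive graph $\Phi$ with the
following data.
\begin{enumerate}[(A)]
\item Each vertex $z$ has a function $\tau_z:\Gamma\to\bF_2$, and $\tau$ is one of these functions.
\item Each edge $zz'$ has a signing $\eps_{zz'}$ with $\partial\eps_{zz'}=\tau_z+\tau_{z'}$.
\item Each $b\in\Gamma$ has a set $S_b$ of at most $\mu$ vertices of $\Phi$. If $z\notin S_b$, then
$\tau_z(b)=0$. If both ends of an edge lie outside $S_b$, then its signing vanishes on all
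lines through $b$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:game}
If $\Phi$ is an arena of load $\mu$ for $\tau$ and $k<\frac{v(\Phi)}{2\mu(\diam(\Phi)+1)}$, then
Duplicator wins the bijective $k$-pebble game on $\fA_0$ and $\fA_\tau$.
\end{lemma}

\begin{proof}
We begin with an averaging argument of the kind used by Babai \cite{Babai91}. Choose two
independent uniformly random vertices of $\Phi$, and a uniformly random shortest path between
them. By vertex-transitivity, a given vertex lies on this path with probability at most
$(\diam(\Phi)+1)/v(\Phi)$. If all components of $\Phi-S$ have at most $v(\Phi)/2$ vertices, then
the path meets $S$ with probability at least $1/2$, which forces $|S|>k\mu$.

Consequently, for every $Q\subseteq\Gamma$ with $|Q|\le k$, the graph $\Phi-\bigcup_{b\in Q}S_b$ has a
unique component $\Phi_Q$ with more than $v(\Phi)/2$ vertices. If $Q\subseteq Q'$, then
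$\Phi_{Q'}\subseteq\Phi_Q$.

For a signing $\eps$, let
$$
f_\eps(b,y)=\big(b,\ ((-1)^{\eps(b\Gamma_i)}y_i)_{i\le r}\big).
$$
If $\partial\eps=\tau$ on $Q$, then the restriction of $f_\eps$ to $Q\times Y$ is a partial
isomorphism from $\fA_0$ to $\fA_\tau$. Let $Q$ be the set of those $b$ whose fibers in $\fA_0$
contain a pebble. Duplicator maintains a signing $\eps$ and a vertex $z$ of $\Phi_Q$ such that
$\tau+\partial\eps=\tau_z$ and the pebbles are matched by $f_\eps$. By (C), such a position is a
partial isomorphism. At the start, $\eps=0$ and $z$ is given by (A).

The invariant survives the lifting of a pair of pebbles. Let $Q$ correspond to the remaining
pebbles. For each $b\in\Gamma$, choose a path in $\Phi_Q$ from $z$ to a vertex $z^b$ of
$\Phi_{Q\cup\{b\}}$. Let $\eps^b$ be the sum of $\eps$ and the signings of the edges of this path.
By (B), $\tau+\partial\eps^b=\tau_{z^b}$. By (C), $\eps^b$ agrees with $\eps$ on all lines meeting $Q$.
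Duplicator names the bijection that coincides with $f_{\eps^b}$ on the fiber over $b$, for each
$b$. If Spoiler chooses an element of this fiber, the invariant holds with $\eps^b$ and $z^b$.
\end{proof}

We now pass to uncolored graphs. Let $\fA$ be a structure on a set $X$ with symmetric
irreflexive relations $R_1,\dots,R_t$, and let $q\ge2t+3$. The graph $[\fA]$ has vertex set
$X\times\bZ_q$. Distinct vertices $(x,j)$ and $(x',j')$ are adjacent in three cases:
if $j=j'$; if $j'-j=\pm1$ and $x=x'$; and if $j'-j=\pm(i+1)$ and $(x,x')\in R_i$ for some $i$.
This graph is connected. The automorphisms of $\fA$ and the translations of $\bZ_q$ act on it
as automorphisms.

\begin{lemma}\label{lem:uncolor}
Let $\fA$ and $\fB$ be two such structures on a set $X$ with $|X|>30$. Suppose that, in each of
them, every relation is regular of degree at least $2$ and the degrees sum to at most $|X|/5$.
If $[\fA]\cong[\fB]$, then $\fA\cong\fB$.
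\end{lemma}

\begin{proof}
Call the sets $X\times\{j\}$ levels. A vertex has at most $2+2|X|/5$ neighbors outside its level.
Hence two vertices of different levels have at most $4+4|X|/5<|X|-2$ common neighbors, whereas
two vertices of the same level have at least $|X|-2$. Thus, an isomorphism permutes the levels.
Two levels are joined by a perfect matching exactly when they are consecutive. It follows that
the isomorphism has the form $(x,j)\mapsto(f(x),\pm j+j_0)$. Looking at the levels $0$ and $i+1$,
we see that $f$ preserves $R_i$.
\end{proof}

\begin{proposition}\label{prop:pair}
Suppose that $|\Gamma|\ge5\sum_i|\Gamma_i|$, and that a nontrivial $\tau$ has an arena $\Phi$ of load $\mu$.
Let $n=w\,q\,|\Gamma|\,q_1\cdots q_r$, where $w\ge2$, $q\ge2r+7$, and all $q_i\ge3$. Let $G$ consist of
$w$ disjoint copies of $[\fA_0]$, and obtain $H$ by replacing one of them with $[\fA_\tau]$.
Then $G$ and $H$ have $n$ vertices, $G$ is vertex-transitive, $H$ is not, and \kwl does not
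distinguish them if
$$
k+1<\frac{v(\Phi)}{2\mu(\diam(\Phi)+1)}.
$$
\end{proposition}

\begin{proof}
The group $\Gamma\times Y\times\bZ_q$ acts transitively on $[\fA_0]$, so $G$ is vertex-transitive.
The relations of $\fA_0$ and of $\fA_\tau$ have degrees $|\Gamma_i||Y|/q_i-1$ for $i\le r$, then $|Y|-1$
and $2^{r-1}$. Each degree is at least 2, and their sum is at most
$$
|Y|\Big(2+\frac13\sum_i|\Gamma_i|\Big)\le|Y|\sum_i|\Gamma_i|\le\frac{|\Gamma||Y|}5.
$$
Also $|\Gamma||Y|>30$. By Lemmas \ref{lem:noniso} and \ref{lem:uncolor}, the graph $H$ has two
non-isomorphic components and, hence, is not vertex-transitive. Finally, Duplicator wins the
bijective $(k+1)$-pebble game on $G$ and $H$. She follows Lemma \ref{lem:game} on the modified
component, preserving the coordinate in $\bZ_q$, and uses the identity on the other components.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{ss:proof-lower}

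Let $r\ge6$ be even, and let $p_1,\dots,p_r$ be primes. Take
$\Gamma=\bZ_{p_1}\times\dots\times\bZ_{p_r}$, with $\Gamma_i$ the $i$-th factor. Then
$|\Gamma|\ge2^{r-1}\max_ip_i\ge5\sum_ip_i$.

\begin{lemma}\label{lem:cube}
The indicator function $\tau$ of $0\in\Gamma$ is nontrivial, and the $r$-dimensional hypercube is an
arena of load $1$ for it.
\end{lemma}

\begin{proof}
Every line meets the subset $\{0,1\}^r$ of $\Gamma$ in zero or two points. Hence a trivial function
sums to $0$ over this subset, while $\tau$ sums to $1$.

For $x\in\Gamma$, let $z(x)\in\{0,1\}^r$ record which coordinates of $x$ are nonzero. For a vertex $z$
of the hypercube, let $\tau_z$ be the indicator function of $\{x:z(x)=z\}$. Thus, $\tau_0=\tau$.
If $z$ and $z'$ differ only in the $i$-th coordinate, then the set $\{x:z(x)\in\{z,z'\}\}$ is a
union of $i$-lines. Let $\eps_{zz'}$ be $1$ on these lines and $0$ on all others.
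The conditions of Definition \ref{def:arena} hold with $S_x=\{z(x)\}$.
\end{proof}

Proposition \ref{prop:pair} now applies to every $n=w\,q\,p_1\cdots p_r\,q_1\cdots q_r$ with $w\ge2$,
$q\ge2r+7$, and $q_i\ge3$. It gives graphs that \kwl does not distinguish when
\begin{equation}\label{eq:cube}
k+1<\frac{2^r}{2r+2}.
\end{equation}
In both parts of the theorem we may assume that the relevant number of prime factors is
large, since otherwise the range of $k$ is empty for small $c$.

For Part 2, take the largest even $r$ with $3r+\lceil\log_2(2r+7)\rceil+1\le\Omega(n)$. Use one prime
factor of $n$ for each $p_i$, two for each $q_i$, and $\lceil\log_2(2r+7)\rceil$ for $q$. The remaining
factors form $w$. Since $r=\Omega(n)/3-O(\log\Omega(n))$ and $2^{1/3}>5/4$, the claim follows from
\eqref{eq:cube}.

For Part 1, let $s=\omega_2(n)$. List the prime factors of $n$ as $\ell_1\le\dots\le\ell_s$, writing a
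prime twice if its square divides $n$. Note that $\ell_j<\ell_{j+2}$ for all $j$. Let $r$ be the largest
even integer with $2r\le s-8$, and put
$$
p_i=\ell_{2i+1}\ \ (i\le r),\qquad q_i=\ell_{2i+4}\ \ (i<r),\qquad q_r=\ell_4,\qquad q=\ell_s.
$$
The primes $p_i$ are pairwise distinct, and so are the primes $q_i$. Moreover, $q_i\ge3$ and
$q_i\ne p_i$ for every $i$. The prime $q$ is larger than all of them. It is at least the
$\lceil s/2\rceil$-th prime, so $q\ge s-1\ge2r+7$. The cofactor $w$ is divisible by $\ell_1$.
Since $r=s/2-O(1)$, the bound \eqref{eq:cube} is as required. It remains to show that $G$ is
circulant.

Define a permutation $\alpha$ of $\Gamma\times Y$ as follows. It adds $1$ to every coordinate $x_j$ of
$\Gamma$. It adds $1$ to $y_i$ if $q_i$ is none of the $p_j$. If $q_i=p_j$, it adds $1$ to $y_i$ when
$x_j=p_j-1$, and leaves $y_i$ unchanged otherwise. In the last case, $\alpha$ acts on the pair
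$(x_j,y_i)$ as addition of $1$ to $x_j+p_jy_i$ modulo $p_j^2$. Thus, $\alpha$ is a product action of
cycles of pairwise coprime lengths and, hence, is a single cycle.

The permutation $\alpha$ maps fibers to fibers by translations, so it preserves $R_{r+1}$ and
$R_{r+2}$ in $\fA_0$. Since $q_i\ne p_i$, the amount added to $y_i$ is constant along each $i$-line.
Hence $\alpha$ preserves $R_i$ too. Combining $\alpha$ with the translation of $\bZ_q$ by $1$, we get an
automorphism of $[\fA_0]$ that is a single cycle. Thus, $[\fA_0]\cong\cay(\bZ_{n/w},S)$ for some $S$,
and $G\cong\cay(\bZ_n,wS)$. This proves Theorem~\ref{thm:lower}.

\section{Vertex-transitivity for almost all orders}\label{s:vt}

Almost all integers $n$ have about $\ln\ln n$ prime factors, and for them Theorem \ref{thm:lower}
gives only a power of $\log n$. Non-abelian groups $\Gamma$ give a power of $n$.

\begin{theorem}\label{thm:vt}\hfill
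\begin{enumerate}[\bf 1.]
\item For every $\epsilon>0$ there is $\delta>0$ such that $\vt(n)\ge n^\delta$ for all $n$ outside
a set of upper density at most $\epsilon$.
\item For every $\epsilon>0$, the even $n$ with $\vt(n)<n^{1-\epsilon}$ form a set of density~$0$.
\end{enumerate}
\end{theorem}

Both parts follow from an estimate for individual $n$.

\begin{lemma}\label{lem:affine}
For every prime $\ell$ and integer $D\ge1$ there are $r_0$ and $c>0$ with the following property.
Suppose that $n=\ell ms$, that all prime factors of $m$ are congruent to $1$ modulo $\ell$, and that
$\Omega(s)\ge r_0$. Then $\vt(n)\ge c\,m^{1-1/D}$.
\end{lemma}

\begin{proof}
Let $r=D\,2^{\ell-1}$. By decreasing $c$ we may assume that $m\ge5r$. Note that $m$ is odd.
Choose $\zeta\in\bZ_m$ that has multiplicative order $\ell$ modulo each prime power in the
factorization of $m$. Then $\zeta^j-1$ is invertible for $0<j<\ell$. Let $\Gamma$ be the group of the
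maps $x\mapsto\zeta^jx+u$ on $\bZ_m$, which we identify with the pairs $(u,j)\in\bZ_m\times\bZ_\ell$.
The stabilizer of a point $a\in\bZ_m$ has order $\ell$, and its left cosets are the sets
$$
L(a,z)=\{(z-\zeta^ja,\,j):j\in\bZ_\ell\},\qquad z\in\bZ_m.
$$

Let $\lambda$ be the least power of 2 with $\lambda\ge\ell-1$, and let $M=\lceil m^{1/D}\rceil$.
For $0\le d<D$ and $I\subseteq\{1,\dots,\ell-1\}$, define elements of $\bZ_m$ by
$$
t_d=\lambda^{-1}M^d,\qquad u_{d,i}=(\zeta^i-1)^{-1}t_d\ \ (0<i<\ell),\qquad
a_{d,I}=\sum_{i\in I}u_{d,i}.
$$
Our $r$ subgroups, indexed by the pairs $(d,I)$, are the stabilizers of the points $a_{d,I}$.
The condition $|\Gamma|\ge5r\ell$ of Proposition \ref{prop:pair} holds. For $z\in\bZ_m$, let $\tau_z$ be the
indicator function of $(z,0)\in\Gamma$. Every line has exactly two points with $j\in\{0,1\}$. Hence a
trivial function sums to $0$ over all such points, and $\tau_0$ is nontrivial.

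\begin{claim}\label{cl:move}
For every $d$ and $z$ there is a signing $\eps_{z,d}$ with $\partial\eps_{z,d}=\tau_z+\tau_{z+M^d}$.
It is supported on lines $L(a_{d,I},z+u)$ of index $(d,I)$, where $u$ runs through a set of at
most $\lambda$ residues that depends only on $(d,I)$.
\end{claim}

\begin{subproof}
Encode a function $f:\Gamma\to\bF_2$ by the $\ell$ elements $f_j=\sum_uf(u,j)X^u$ of the ring
$\bF_2[X]/(X^m-1)$. The indicator function of $L(a,z)$ has components $X^{z-\zeta^ja}$.
Add up the indicator functions of the lines $L(a_{d,I},\sum_{i\in I}\zeta^iu_{d,i})$ over all $I$.
The $j$-th component of the sum is
$$
\sum_I\prod_{i\in I}X^{(\zeta^i-\zeta^j)u_{d,i}}=\prod_{i=1}^{\ell-1}\Big(1+X^{(\zeta^i-\zeta^j)u_{d,i}}\Big).
$$
For $j\ne0$ it vanishes, because the factor with $i=j$ is $1+1$. For $j=0$ it equals
$(1+X^{t_d})^{\ell-1}$. Now multiply by $X^z(1+X^{t_d})^{\lambda-\ell+1}$. This polynomial has at most
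$\lambda$ terms, and multiplication by a power of $X$ translates each line. As $\lambda$ is a power of 2,
the only nonzero component becomes $X^z(1+X^{t_d})^\lambda=X^z+X^{z+M^d}$.
\end{subproof}

Let $\Phi$ be the circulant graph on $\bZ_m$ in which $z$ is joined to $z+M^d$ for $0\le d<D$,
loops being omitted. We give this edge the signing $\eps_{z,d}$, choosing any one if an edge arises
in several ways. Expansion in base $M$ shows that $\diam(\Phi)\le D(M-1)<Dm^{1/D}$.
For $b\in\Gamma$, let $S_b$ consist of those $z$ for which $b=(z,0)$ or some $\eps_{z,d}$ is nonzero on a
line through $b$. The element $b$ lies on one line of each index, so $|S_b|\le1+r\lambda$ by
Claim \ref{cl:move}. Thus, $\Phi$ is an arena of load $1+r\lambda$ for $\tau_0$.

If $\Omega(s)\ge r_0:=2r+\lceil\log_2(2r+7)\rceil+1$, then $s$ can be written as $w\,q\,q_1\cdots q_r$ with
$w\ge2$, $q\ge2r+7$, and $q_i\ge4$. Proposition \ref{prop:pair} gives
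$$
\vt(n)+1\ge\frac{m}{2(1+r\lambda)(Dm^{1/D}+1)}.
$$
The lemma follows because $r$ and $\lambda$ depend only on $\ell$ and $D$.
\end{proof}

The expansion of a product of differences in Claim \ref{cl:move} is the familiar device for
eliminating all but one of the unknown functions from a functional equation of Fr\'echet type.

\begin{proof}[Proof of Theorem \ref{thm:vt}]
We use standard facts of analytic number theory, which can be found in \cite{Tenenbaum}.

\textit{1.} Choose $y$ so that the integers with no prime factor up to $y$ have density less than
$\epsilon/2$. Fix a prime $\ell\le y$ and a small $\beta>0$. Let $P$ be the set of primes $p\equiv1\pmod\ell$
with $x^\beta<p\le x^{1/2}$. By Mertens' theorem for arithmetic progressions,
$$
\sigma:=\sum_{p\in P}\frac1p=\frac1{\ell-1}\ln\frac1{2\beta}+o(1)\qquad(x\to\infty).
$$
By the Tur\'an-Kubilius inequality, only $O(x/\sigma)$ integers $n\le x$ have no divisor in $P$.
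Choose $\beta$ so that, for large $x$, these exceptions number less than $\epsilon x/2$ in total over all
$\ell\le y$. Furthermore, $\Omega(n)$ exceeds any given constant for all but $o(x)$ integers $n\le x$.
Each of the remaining $n$ can be written as $\ell ps$ with $\ell\le y$, $p\equiv1\pmod\ell$, $p>x^\beta$, and
$\Omega(s)\ge r_0$. Lemma \ref{lem:affine} with $D=2$ gives $\vt(n)\ge c\sqrt p\ge n^{\beta/3}$ for large $x$.

\textit{2.} Choose $D>1/\epsilon$, and take $r_0$ from Lemma \ref{lem:affine} for $\ell=2$. Given an
integer $y$, exclude those $n$ that are divisible by $2^y$ or have fewer than $r_0$ odd prime
divisors up to $y$. Since the sum of the reciprocals of the primes diverges, the density of the
excluded set tends to $0$ as $y$ grows. Each remaining even $n$ can be written as $2ms$ with $m$ odd,
$\Omega(s)\ge r_0$, and $s\le2^yy^{r_0}$. Hence $\vt(n)\ge c'n^{1-1/D}$ for a constant $c'>0$ depending on $D$
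and $y$. This exceeds $n^{1-\epsilon}$ when $n$ is large.
\end{proof}

\section{Concluding discussion}

The two sides of \eqref{eq:main} differ by a factor of order $\Omega(n)\,\omega_2(n)$. This is negligible
for the extremal $n$, but not for those with few distinct prime factors. For prime powers, for
example, the bound of \cite{Ponomarenko22} is better than ours. It would be interesting to know
which part of this factor is necessary.

Comparing Corollary \ref{cor:max} with the bound $\Omega(n)+3$ of \cite{WuP24} shows that two natural
tasks have very different costs. Logarithmic dimension suffices to tell circulant graphs apart.
Certifying that a graph is circulant in the first place may take a dimension beyond every power
of the logarithm.

The question of \cite{FKPV} about graphs with $2p$ vertices remains open. Our lower bounds need
more than two prime factors. Our upper bound does not apply, because such a graph can be
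vertex-transitive without being circulant. Any positive answer has to cover the incidence graphs
of all cyclic symmetric designs with $p$ points. We also do not know the typical value of
$\log\vt(n)/\log n$ for odd $n$. Lemma \ref{lem:affine} cannot make use of a large prime factor $p$
of $n$ when $p-1$ is coprime to $n$, and it is unclear whether another construction can.

\begin{thebibliography}{99}

\bibitem{AtseriasBD09}
A.~Atserias, A.~Bulatov, and A.~Dawar.
\newblock Affine systems of equations and counting infinitary logic.
\newblock {\em Theor. Comput. Sci.}, 410(18):1666--1683, 2009.

\bibitem{Babai91}
L.~Babai.
\newblock Local expansion of vertex-transitive graphs and random generation in finite groups.
\newblock In {\em Proc. of STOC'91}, pages 164--174. ACM, 1991.

\bibitem{CaiFI92}
J.~Cai, M.~F\"urer, and N.~Immerman.
\newblock An optimal lower bound on the number of variables for graph identification.
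\newblock {\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{CP2019}
G.~Chen and I.~Ponomarenko.
\newblock {\em Coherent configurations}.
\newblock Central China Normal University Press, Wuhan, 2019.

\bibitem{DobsonS17}
T.~Dobson and P.~Spiga.
\newblock Cayley numbers with arbitrarily many distinct prime factors.
\newblock {\em J. Comb. Theory, Ser. B}, 122:301--310, 2017.

\bibitem{EfronS81}
B.~Efron and C.~Stein.
\newblock The jackknife estimate of variance.
\newblock {\em Ann. Statist.}, 9(3):586--596, 1981.

\bibitem{EvdokimovP03}
S.~Evdokimov and I.~Ponomarenko.
\newblock Characterization of cyclotomic schemes and normal Schur rings over a cyclic group.
\newblock {\em St. Petersburg Math. J.}, 14(2):189--221, 2003.

\bibitem{EvdokimovP04}
S.~Evdokimov and I.~Ponomarenko.
\newblock Circulant graphs: recognizing and isomorphism testing in polynomial time.
\newblock {\em St. Petersburg Math. J.}, 15(6):813--835, 2004.

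\bibitem{EvdokimovP16}
S.~Evdokimov and I.~Ponomarenko.
\newblock Coset closure of a circulant S-ring and schurity problem.
\newblock {\em J. Algebra Appl.}, 15(4), 2016.

\bibitem{FKPV}
F.~Fuhlbr\"uck, J.~K\"obler, I.~Ponomarenko, and O.~Verbitsky.
\newblock The Weisfeiler-Leman algorithm and recognition of graph properties.
\newblock arXiv:2005.08887, 2020.

\bibitem{Grohe12}
M.~Grohe.
\newblock Fixed-point definability and polynomial time on graphs with excluded minors.
\newblock {\em J. ACM}, 59(5):27:1--27:64, 2012.

\bibitem{Hella96}
L.~Hella.
\newblock Logical hierarchies in PTIME.
\newblock {\em Inf. Comput.}, 129(1):1--19, 1996.

\bibitem{LeungM96}
K.~H. Leung and S.~H. Man.
\newblock On Schur rings over cyclic groups, II.
\newblock {\em J. Algebra}, 183:273--285, 1996.

\bibitem{McKayP96}
B.~D. McKay and C.~E. Praeger.
\newblock Vertex-transitive graphs that are not Cayley graphs, II.
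\newblock {\em J. Graph Theory}, 22(4):321--334, 1996.

\bibitem{Muzychuk04}
M.~Muzychuk.
\newblock A solution of the isomorphism problem for circulant graphs.
\newblock {\em Proc. London Math. Soc.}, 88(1):1--41, 2004.

\bibitem{Ponomarenko22}
I.~Ponomarenko.
\newblock On the WL-dimension of circulant graphs of prime power order.
\newblock arXiv:2206.15028, 2022.

\bibitem{Tenenbaum}
G.~Tenenbaum.
\newblock {\em Introduction to analytic and probabilistic number theory}.
\newblock American Mathematical Society, third edition, 2015.

\bibitem{WLe68}
B.~Weisfeiler and A.~Leman.
\newblock The reduction of a graph to canonical form and the algebra which appears therein.
\newblock {\em NTI, Ser.~2}, 9:12--16, 1968.

\bibitem{WuP24}
Y.~Wu and I.~Ponomarenko.
\newblock On the Weisfeiler-Leman dimension of circulant graphs.
\newblock arXiv:2406.15822, 2024.

\bibitem{WuRP25}
Y.~Wu, Q.~Ren, and I.~Ponomarenko.
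\newblock A lower bound for the Weisfeiler-Leman dimension of circulant graphs.
\newblock arXiv:2507.10116, 2025.

\end{thebibliography}
\end{document}
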